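\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Ex}{\mathbf{E}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\e}{\varepsilon}
\newcommand{\norm}[1]{\Vert#1\Vert}
\newcommand{\opU}{\mathsf{U}}
\newcommand{\opD}{\mathsf{D}}
\newcommand{\opJ}{\mathsf{J}}
\newcommand{\opC}{\mathsf{C}}
\newcommand{\Lin}{\mathcal{L}}
\newcommand{\Num}{\mathcal{N}}
\newcommand{\negl}{O(N^{-\infty})}

\begin{document}
\title[Fluctuations of the discrete velocity gas]{Fluctuating Boltzmann Equation Limit\\ for the Discrete Velocity Gas}
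\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the discrete velocity gas of Rezakhanlou and Tarver, whose particles fly freely and collide at random when they are close. We prove that, out of equilibrium and in every dimension, its density fluctuations converge as a process to the solution of the fluctuating Boltzmann equation, for as long as the Boltzmann solution stays bounded. In dimension one, for collisions that conserve momentum, this holds for all times and all Lipschitz initial densities.
\end{abstract}
\maketitle

\section{Introduction}

The discrete velocity gas is a system of particles on the torus $\T^d=\R^d/\mathbb Z^d$. Particle $i$ has a state $z_i=(x_i,\alpha_i)$ in $Z:=\T^d\times I$, where $I$ is a finite set of labels, and it moves with velocity $v_{\alpha_i}\in\R^d$. Labels change through random collisions. Fix a bounded, even probability density $V$ supported in the unit ball of $\R^d$, and let $V_\e$ be the periodization of $\e^{-d}V(\cdot/\e)$. Each unordered pair $\{i,j\}$ replaces its labels $(\alpha_i,\alpha_j)$ by $(\alpha',\beta')$ at rate
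\[
 N^{-1}\,V_\e(x_i-x_j)\,K_{\alpha_i\alpha_j}^{\alpha'\beta'}.
\]
The constants $K$ satisfy
\begin{equation}\label{eq:K}
 K_{\alpha\beta}^{\alpha'\beta'}=K_{\beta\alpha}^{\beta'\alpha'}\ge0,
 \qquad
 K_{\alpha\beta}^{\alpha'\beta'}=0\quad\text{if }v_\alpha=v_\beta\text{ or }v_{\alpha'}=v_{\beta'}.
\end{equation}
Initially the states are i.i.d.\ with a Lipschitz probability density $f^0$ on $Z$. The number $\Num$ of particles is either $N$, in which case we set $\chi:=1$, or an independent Poisson variable of mean $N$, in which case $\chi:=0$. The basic example for $d\ge2$ is the Broadwell gas. With $\mathbf e_1,\mathbf e_2$ the first two coordinate vectors, it is given by
\begin{equation}\label{eq:broadwell}
 I=\{\pm1,\pm2\},\qquad v_{\pm j}=\pm\mathbf e_j,\qquad
 K_{\alpha,-\alpha}^{\beta,-\beta}=\tfrac12\ \text{ for }|\alpha|\ne|\beta|,
\end{equation}
all other rates being zero. The same rates with $v_\alpha=\alpha$ give an example for $d=1$.

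This gas is a stochastic counterpart of hard spheres in the Boltzmann--Grad limit. For $d=1$, convergence of its density to the discrete Boltzmann equation was proved in \cite{RT97}, and large deviations were studied in \cite{Rez98b}. For a related lattice system, \cite{CDPP91} derived the planar Broadwell equation for as long as its solution exists. Gaussian fluctuations at equilibrium were obtained in \cite{Rez98a}. Out of equilibrium the expected limit is the fluctuating Boltzmann equation; see \cite{Spo91}, and see \cite{Rez08} for a survey of the conjectures on such models. To our knowledge this limit has remained open for the discrete velocity gas, even for $d=1$.

For deterministic hard spheres, the Boltzmann equation was derived for short times in \cite{Lan75} and on the whole regular lifespan in \cite{DHM24}. The fluctuating equation was derived for short times in \cite{BGSS23} and at equilibrium for all times in \cite{BGSS24}. The recent preprint \cite{OAI26} obtains it on the regular lifespan for $d=3$, in finite dimensional distributions. These results use the fact that recollisions are geometrically unlikely. That is false with finitely many velocities, and the deterministic Broadwell gas does not obey the Boltzmann equation at all \cite{Uch88}.

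We send $N\to\infty$ under the scaling
\begin{equation}\label{eq:scaling}
 \e=N^{-a},\qquad p:=N^{-1}\e^{1-d},\qquad\text{where }a>0\text{ and }a(d-1)<1.
\end{equation}
Two particles that pass each other collide with probability of order $p$, and \eqref{eq:scaling} covers every power law for which $\e,p\to0$. The standard choice is $a=1/d$, for which a particle has on average a bounded number of neighbors. The discrete Boltzmann equation is
\begin{equation}\label{eq:boltz}
 (\partial_t+v_\alpha\cdot\nabla_x)f_\alpha=Q_\alpha(f,f),\quad f(0)=f^0,\qquad
 Q_\alpha(f,h):=\sum_{\beta,\alpha',\beta'}\big(K_{\alpha'\beta'}^{\alpha\beta}f_{\alpha'}h_{\beta'}-K_{\alpha\beta}^{\alpha'\beta'}f_\alpha h_\beta\big).
\end{equation}
It has a unique bounded mild solution for a short time. This solution is nonnegative, and it can be continued and remains Lipschitz for as long as it stays bounded.

Define the empirical measure and the fluctuation field by
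\[
 \mu^N_t:=N^{-1}\sum_i\delta_{z_i(t)},\qquad \xi^N_t:=\sqrt N\,\big(\mu^N_t-\Ex[\mu^N_t]\big).
\]
For a function $\varphi$ on $Z$ write $\Delta\varphi:=\varphi_{\alpha'}+\varphi_{\beta'}-\varphi_\alpha-\varphi_\beta$, and set
\[
 (\Lin_t\varphi)_\alpha:=\sum_{\beta,\alpha',\beta'}K_{\alpha\beta}^{\alpha'\beta'}f_\beta(t)\,\Delta\varphi,
 \qquad
 \Gamma_t(\psi,\varphi):=\frac12\sum_{\alpha,\beta,\alpha',\beta'}K_{\alpha\beta}^{\alpha'\beta'}\int_{\T^d}f_\alpha(t)f_\beta(t)\,\Delta\psi\,\Delta\varphi\,dx.
\]
Let $u\mapsto P_{u,t}\varphi$, $u\le t$, be the mild solution of $(\partial_u+v\cdot\nabla_x+\Lin_u)P_{u,t}\varphi=0$ with $P_{t,t}\varphi=\varphi$. Let $\xi$ be the centered Gaussian field with covariance
\begin{equation}\label{eq:cov}
 \Ex[\xi_s(\psi)\xi_t(\varphi)]
 =C_0(P_{0,s}\psi,P_{0,t}\varphi)+\int_0^{s\wedge t}\Gamma_u(P_{u,s}\psi,P_{u,t}\varphi)\,du,
\end{equation}
where $C_0(\psi,\varphi):=\int f^0\psi\varphi-\chi\int f^0\psi\int f^0\varphi$. We write $H^{-\gamma}$ for the Sobolev space $H^{-\gamma}(\T^d)^I$, and fix $\gamma>\frac d2+1$.

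\begin{thm}\label{thm:main}
Let $d\ge1$, assume \eqref{eq:K} and \eqref{eq:scaling}, and suppose that \eqref{eq:boltz} has a bounded solution $f$ on $[0,T]$. Then
\begin{equation}\label{eq:lln}
 \sup_{t\le T}\norm{\Ex[\mu^N_t]-f(t)}_{L^1(Z)}\le c\,(p+\e)
\end{equation}
for a constant $c$ independent of $N$, and, as $N\to\infty$,
\[
 \xi^N\Longrightarrow\xi\quad\text{in }D([0,T];H^{-\gamma}).
\]
\end{thm}

\begin{cor}\label{cor:main}
Let $d=1$ and $a>\frac12$. Assume \eqref{eq:K}, and that $v_\alpha+v_\beta=v_{\alpha'}+v_{\beta'}$ whenever $K_{\alpha\beta}^{\alpha'\beta'}\ne0$. Then, for every Lipschitz probability density $f^0$ and every $T<\infty$,
\[
 \sqrt N\,(\mu^N-f)\Longrightarrow\xi\quad\text{in }D([0,T];H^{-\gamma}).
\]
\end{cor}

The term $p$ in \eqref{eq:lln} is sharp for $d\ge2$. When $a=1/d$ we have $\sqrt N p=N^{1/2-1/d}\ge1$, so the next result shows that centering at $f$ is in general not allowed in these dimensions.

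\begin{prop}\label{prop:sharp}
Let $d\ge2$, and consider the gas \eqref{eq:broadwell} with $f^0_{\pm1}=\frac12$ and $f^0_{\pm2}=0$. For $\varphi=\ind_{\{\alpha=2\}}$ and all sufficiently small $t>0$,
\[
 \limsup_{N\to\infty}\ \frac1p\Big(\Ex[\mu^N_t(\varphi)]-\int_Z f(t)\varphi\Big)<0.
\]
\end{prop}

\begin{rmk}
Formula \eqref{eq:cov} says that $\xi$ is the mild solution of the fluctuating Boltzmann equation
\[
 (\partial_t+v\cdot\nabla_x)\xi=Q(\xi,f)+Q(f,\xi)
 +\sum_{\alpha,\beta,\alpha',\beta'}\sqrt{\tfrac12K_{\alpha\beta}^{\alpha'\beta'}f_\alpha f_\beta}\;
 (\ind_{\alpha'}+\ind_{\beta'}-\ind_\alpha-\ind_\beta)\,\dot W_{\alpha\beta}^{\alpha'\beta'}.
\]
Here the $\dot W$'s are independent spacetime white noises, and $\xi_0$ is an independent Gaussian field with covariance $C_0$.
\end{rmk}

The drift of $\xi^N$ is quadratic in the empirical measure at the microscopic range $\e$, and it has to be linearized with an error much smaller than the bias in \eqref{eq:lln}. We do this by proving bounds of the expected order on the connected correlations. The one geometric input is that two particles with different velocities stay within range for a time $O(\e)$. Integrated along free flight, a collision between two given particles is therefore of size $p$ in the supremum norm.

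The proof has two steps. First we propagate a rough bound on correlations to time $T$. For this we use a hierarchy of correlation errors, as in \cite{CDPP91,PPS19}. We close it by dividing time into short layers and imposing decreasing polylogarithmic cutoffs on collision clusters, an idea taken from \cite{DHM24}. Second, we improve the rough bound using norms that average over translations of blocks of particles. Connected correlations of trajectories were used for fluctuations in \cite{BGSS23}. The passage from rough to sharp connected bounds, and the use of a mark that accumulates observations, also appear in \cite{OAI26}. All estimates that we need are proved below.

\section{Preliminary}\label{sec:prelim}

Throughout, $N$ is large. Constants $c,c(k),\ldots$ may depend on the model and on $a,T,f$, but not on $N$, on $t\in[0,T]$, or on the marks introduced next. We write $\negl$ for a quantity that is $O(N^{-n})$ for every $n$, with the same uniformity. Put
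\[
 \eta:=p+\e,\qquad\theta:=\eta^{1/3}.
\]
Then $N^{-1}\le p\le\theta^3$, and $\theta$ is bounded by a negative power of $N$.

To handle several times at once, we give each particle a passive mark. Fix finitely many times $s_j\in[0,T]$ and measurable functions $\psi_j$ on $Z$, each of finite range, with $\sum_j\norm{\psi_j}_\infty\le1$. Set
\[
 w_i(t):=\sum_{j:\,s_j\le t}\psi_j(z_i(s_j)),\qquad \zeta_i:=(z_i,w_i).
\]
Marks lie in the countable additive group generated by the values of the $\psi_j$. Integration in $\zeta$ means integration in $x$ and summation over labels and marks. For a function $h$ of $\zeta_S=(\zeta_i)_{i\in S}$, with $S$ finite, let
\[
 [h](z_S):=\sum_{w_S}|h(\zeta_S)|,\qquad\norm h:=\operatorname*{ess\,sup}\,[h].
\]

Let $\opU(t,s)$ transport densities by free flight during $(s,t]$, including the updates of marks. It is composition with a measure-preserving bijection that acts on each particle separately, and
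\[
 [\opU(t,s)h](z_S)=[h]\big((x_i-(t-s)v_{\alpha_i},\alpha_i)_{i\in S}\big).
\]
We write $\opD h=h'$ if $h(t)=\opU(t,s)h(s)+\int_s^t\opU(t,u)h'(u)\,du$ for all $s\le t$. Thus $\opD$ is the derivative along free flight, and it obeys the Leibniz rule. The collision operators are
\begin{align*}
 \opJ_{ij}h&:=V_\e(x_i-x_j)\sum_{\alpha,\beta}\Big(K_{\alpha\beta}^{\alpha_i\alpha_j}\,h\big|_{\alpha_i=\alpha,\,\alpha_j=\beta}-K_{\alpha_i\alpha_j}^{\alpha\beta}\,h\Big),
 &\opC_ih&:=\int\opJ_{i*}h\,d\zeta_*,
\end{align*}
where $*$ is an additional index. Let $\opJ^+_{ij}$ and $\opC^+_i$ be their gain parts, obtained by deleting the term with the minus sign.

\begin{defn}\label{defn:norm}
Let $h$ be a function of $\zeta_S$, and let $0\le b<|S|$. Given a partition $S=B_0\sqcup\dots\sqcup B_b$ into nonempty blocks, translate all positions in $B_l$ by $y_l$ for $l=1,\ldots,b$, leave those in $B_0$ fixed, and integrate $[h]$ over $(y_1,\ldots,y_b)\in(\T^d)^b$. We let $\norm h_b$ be the essential supremum of the result, maximized over all such partitions.
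\end{defn}

We have $\norm h_b\le\norm h_0=\norm h$ and $\int|h|\le|I|^{|S|}\norm h_{|S|-1}$. The operators $\opU(t,s)$ preserve all these norms.

\begin{lem}\label{lem:op}
There is $c_0\ge1$, depending only on the model and on $T$, such that for $0\le s\le t\le T$,
\begin{align}
 \label{eq:Cbd}
 \norm{\opC_ih}_b&\le c_0\norm h_b,\\
 \label{eq:Jbd}
 \Big\Vert\frac1N\int_s^t\opU(t,u)\opJ_{ij}h(u)\,du\Big\Vert_b
 &\le c_0\sup_{u\in[s,t]}\Big(p\norm{h(u)}_b+\frac1N\norm{h(u)}_{b-1}\Big).
\end{align}
The last term is absent when $b=0$. The same bounds hold for $\opC_i^+$ and $\opJ_{ij}^+$.

Suppose further that $h=h'h''$, where $h'$ and $h''$ depend on complementary sets of variables, one containing $i$ and the other containing $*$ (respectively $j$). Then each $\norm h_n$ on the right may be replaced by
\begin{equation}\label{eq:prod}
 \max_{n'+n''=n}\norm{h'}_{n'}\norm{h''}_{n''},
\end{equation}
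where the maximum runs over the indices for which both norms are defined, and is zero if there are none.
\end{lem}

\begin{proof}
Fix a partition as in Definition~\ref{defn:norm}. The sums over labels contribute only a constant. For \eqref{eq:Cbd}, write $x_*=x_i-y$. For fixed $y$, translating the block of $i$ also translates $x_*$. We may therefore add $*$ to that block, bound the average of $[h]$ by $\norm h_b$, and use $\int V_\e(y)\,dy=1$.

For \eqref{eq:Jbd}, suppose first that $i$ and $j$ lie in the same block. The factor $V_\e$ is then unaffected by the translations. By \eqref{eq:K}, $\opJ_{ij}h$ vanishes unless $v:=v_{\alpha_i}-v_{\alpha_j}\ne0$. The average is thus at most
\[
 c\,\sup_u\norm{h(u)}_b\cdot\frac1N\int_s^tV_\e\big(x_i-x_j-(t-u)v\big)\,du.
\]
In a time interval of length $1/(4|v|)$, the argument of $V_\e$ spends time at most $2\e/|v|$ in its support. Since $v$ takes finitely many values, the second factor is at most $cN^{-1}\e^{-d}\e=cp$.

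Suppose next that $i$ and $j$ lie in different blocks. Fix the relative translation of these two blocks and integrate over the remaining translations. This is an average for the partition in which the two blocks are merged, so it is bounded by $\norm{h(u)}_{b-1}$. Integration over the relative translation then gives $\int V_\e=1$. This proves \eqref{eq:Jbd}.

In all three cases we averaged $[h]$ for a partition $B_0,\ldots,B_n$ in which the two colliding indices share a block. Let $h=h'h''$, with sets of variables $A'$ and $A''$. Some block meets both sets, and by symmetry we may assume that $A'$ meets $B_0$. Let $n''$ be the number of blocks disjoint from $A'$. These blocks lie in $A''$ and do not exhaust it, so integrating over their translations gives at most $[h']\,\norm{h''}_{n''}$. The other blocks cut $A'$ into $n-n''+1$ nonempty parts, and the remaining average of $[h']$ is at most $\norm{h'}_{n-n''}$.
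\end{proof}

We next introduce the marked version of $f$. Start one particle from $f^0$, let it fly freely, and let it switch its label from $\alpha$ to $\alpha'$ at rate $\sum_{\beta,\beta'}K_{\alpha\beta}^{\alpha'\beta'}f_\beta(t,x)$. Let $F(t,\zeta)$ be the density of its marked state, so that $\opD F=Q(F,f)$. Uniqueness for this linear equation without marks gives $[F]=f$. With $F_i:=F(\zeta_i)$, and because $f$ is Lipschitz,
\begin{equation}\label{eq:F}
 \opD F_1=\opC_1(F_1F_*)-R_1,\qquad R:=Q(F,V_\e*f-f),\qquad\norm R\le c\e.
\end{equation}

We also need a stopping time. Let $M:=1+\sup_{t\le T}\norm{f(t)}_\infty$, and fix an integer $L$ such that $\delta:=T/L$ satisfies
\begin{equation}\label{eq:delta}
 c_0M^2\delta\le\tfrac1{300}.
\end{equation}
For $0\le l\le L$ set
\[
 t_l:=l\delta,\qquad m_l:=\lceil\log N\rceil^{5^{L-l}}.
\]
During each layer $(t_l,t_{l+1}]$, every particle carries a set of \emph{ancestors}. At the start of the layer this set consists of the particle itself. At a collision, the sets of both participants are replaced by their union. Let $\tau$ be the first time at which some set has more than $4m_l$ elements, $l$ being the current layer. Put $\tau:=\infty$ if there is no such time.

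Define the correlation functions $\rho^{(k)}$, $k\ge1$, and the loss terms $\sigma^{(k)}$, $k\ge0$, by
\begin{align*}
 \int\phi\,\rho^{(k)}(t)&=N^{-k}\,\Ex\Big[\ind_{\{\tau>t\}}\sum\phi\big(\zeta_{i_1}(t),\ldots,\zeta_{i_k}(t)\big)\Big],\\
 dt\int\phi\,\sigma^{(k)}(t)&=N^{-k}\,\Ex\Big[\ind_{\{\tau\in dt\}}\sum\phi\big(\zeta_{i_1}(\tau),\ldots,\zeta_{i_k}(\tau)\big)\Big],
\end{align*}
where the sums run over $k$-tuples of distinct particles. These densities exist because free flight preserves the reference measure and, given $\Num$, collisions occur at bounded rates and change only labels. Superscripts count variables and subscripts name them, as in $\rho_S=\rho^{(|S|)}(\zeta_S)$. Dynkin's formula, stopped at $\tau$, gives the BBGKY hierarchy
\begin{equation}\label{eq:bbgky}
 \opD\rho_S=\sum_{i\in S}\opC_i\rho_{S\cup*}+\frac1N\sum_{\{i,j\}\subset S}\opJ_{ij}\rho_S-\sigma_S,\qquad S\neq\emptyset.
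\end{equation}
Finally, put $\rho_\emptyset:=1$, and define the correlation errors $e_S$ and the connected correlations $g_S$ by
\begin{equation}\label{eq:eg}
 e_S:=\sum_{A\subset S}\rho_A\prod_{i\in S\setminus A}(-F_i),
 \qquad
 \rho_S=\sum_{\pi}\prod_{A\in\pi}g_A,
\end{equation}
where $\pi$ runs over the partitions of $S$.

\section{Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:main}}\label{sec:main}

\subsection{Proof of Theorem~\ref{thm:main}}
We deduce the theorem from the following estimates, which are proved in Sections~\ref{sec:rough} and~\ref{sec:fine}.

\begin{prop}\label{prop:corr}
Under the assumptions of Theorem~\ref{thm:main}, the following hold for each fixed $k\ge1$ and all large $N$, uniformly in $t\in[0,T]$ and in the marks.
\begin{enumerate}
\item[(a)] $\norm{e^{(k)}}\le\theta^k$, $\norm{\sigma^{(k)}}=\negl$, and $\mathbf P[\tau\le T]=\negl$.
\item[(b)] $\norm{g^{(k)}}_b\le c(k)\,p^{k-1-b}N^{-b}$ for $0\le b<k$, and $\norm{g^{(1)}-F}\le c\eta$.
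\end{enumerate}
\end{prop}

Removing the indicator $\ind_{\{\tau>t\}}$ changes $\rho^{(k)}$ in $L^1$ by at most $\Ex[(\Num/N)^k\ind_{\{\tau\le T\}}]$. This is $\negl$ by (a) and Cauchy--Schwarz, and the same then holds for $g^{(k)}$. Our test functions, including $V_\e$, are bounded by powers of $N$. We may therefore compute moments of the original gas from $\rho$ and $g$, up to errors $\negl$. In particular (b) gives \eqref{eq:lln}.

For $z=(x,\alpha)$ and $\tilde z=(\tilde x,\beta)$, define the symmetric function
\[
 H^\varphi(z,\tilde z):=V_\e(x-\tilde x)\sum_{\alpha',\beta'}K_{\alpha\beta}^{\alpha'\beta'}
 \big(\varphi(x,\alpha')+\varphi(\tilde x,\beta')-\varphi(z)-\varphi(\tilde z)\big).
\]
The drift of $\xi^N_t(\varphi)$ due to collisions is
\[
 G_t(\varphi):=\frac1{2N^{3/2}}\Big(\sum_{i\ne j}H^\varphi(z_i(t),z_j(t))-\Ex\Big[\sum_{i\ne j}H^\varphi(z_i(t),z_j(t))\Big]\Big).
\]
Write $\kappa_n$ for the $n$-th cumulant of a random variable, and $\norm\varphi_{\rm Lip}$ for the sum of the supremum norm and the Lipschitz constant.

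\begin{lem}\label{lem:Y}
Let $Y=\sum_j\xi^N_{s_j}(\psi_j)$ be a finite sum, with $\psi_j$ measurable and $\sum_j\norm{\psi_j}_\infty\le1$. For $n\ge2$, $t\ge\max_js_j$, and Lipschitz $\varphi$,
\begin{align}
 \label{eq:cum}
 |\kappa_n(Y)|&\le c(n)N^{1-n/2},\\
 \label{eq:BG}
 \big|\Ex\big[Y\big(G_t(\varphi)-\xi^N_t(\Lin_t\varphi)\big)\big]\big|&\le c\eta\norm\varphi_{\rm Lip}.
\end{align}
\end{lem}

\begin{proof}
The constants do not depend on the marks. By uniform approximation at fixed $N$, we may thus assume that the $\psi_j$ have finite range. Then $Y$ is the centered version of $N^{-1/2}\sum_iw_i(t)$, and $|w_i|\le1$.

Without stopping, \eqref{eq:eg} is equivalent to the identity of formal series
\[
 \log\Ex\Big[\prod_i(1+\phi(\zeta_i))\Big]=\sum_{k\ge1}\frac{N^k}{k!}\int\phi^{\otimes k}g^{(k)}.
\]
Take $\phi=\exp(\lambda w)-1$ and extract the coefficient of $\lambda^n$. This gives
\[
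 \Big|\kappa_n\Big(\sum_iw_i\Big)\Big|\le c(n)\sum_{k\le n}N^k\int|g^{(k)}|+\negl\le c(n)N,
\]
by Proposition~\ref{prop:corr}(b) with $b=k-1$. This proves \eqref{eq:cum}.

For \eqref{eq:BG}, assume $\norm\varphi_{\rm Lip}\le1$ and write $H_{12}:=H^\varphi(z_1,z_2)$. The particle that contributes its mark to $Y$ may or may not belong to the colliding pair. Separating these cases gives, up to $\negl$,
\[
 \Ex[YG_t(\varphi)]=\int w_1H_{12}\,\rho_{12}+\frac N2\int w_3H_{12}\,(\rho_{123}-\rho_{12}\rho_3).
\]
We have $\rho_{12}=g_1g_2+g_{12}$ and $\rho_{123}-\rho_{12}\rho_3=g_{13}g_2+g_{23}g_1+g_{123}$. With $h(z_1):=\int H_{12}\,g_2\,d\zeta_2$, the right side becomes
\[
 \Big(\int w_1h(z_1)g_1+N\int w_3h(z_1)g_{13}\Big)+\int w_1H_{12}\,g_{12}+\frac N2\int w_3H_{12}\,g_{123}.
\]
The expression in parentheses is $\Ex[Y\xi^N_t(h)]+\negl$. Since $\int V_\e=1$, the other two terms are bounded by $c\norm{g^{(2)}}_0+cN\norm{g^{(3)}}_1\le cp$, where we used the blocks $B_0=\{1,2\}$ and $B_1=\{3\}$. Finally, $\norm{h-\Lin_t\varphi}_\infty\le c\eta$, because $\norm{g^{(1)}-F}\le c\eta$ and both $f$ and $\varphi$ are Lipschitz. By Cauchy--Schwarz and \eqref{eq:cum} with $n=2$, replacing $h$ by $\Lin_t\varphi$ costs at most $c\eta$.
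\end{proof}

We now identify the covariance. Let $\varphi_u$ be uniformly Lipschitz in $x$, with bounded derivative $\dot\varphi_u:=(\partial_u+v\cdot\nabla_x)\varphi_u$ along free flight. By Dynkin's formula,
\begin{equation}\label{eq:mg}
 \xi^N_t(\varphi_t)-\int_0^t\big(\xi^N_u(\dot\varphi_u)+G_u(\varphi_u)\big)\,du
\end{equation}
is a martingale. For two such functions $\psi_u,\varphi_u$, the expected cross bracket of the martingales grows at rate
\[
 \frac12\int V_\e(x_1-x_2)\sum_{\alpha',\beta'}K_{\alpha_1\alpha_2}^{\alpha'\beta'}\,\Delta_{12}\psi_u\,\Delta_{12}\varphi_u\;\rho_{12}+\negl
 =\Gamma_u(\psi_u,\varphi_u)+O(\eta).
\]
Here $\Delta_{12}$ denotes the increment in the definition of $H^\varphi$, and we used $\norm{\rho_{12}-F_1F_2}\le c\eta$.

Fix smooth $\psi,\varphi$ and $s\le t$, and take $\psi_u=P_{u,s}\psi$ and $\varphi_u=P_{u,t}\varphi$. These are uniformly Lipschitz by Gronwall's inequality. The drift in \eqref{eq:mg} is then $G_u(\varphi_u)-\xi^N_u(\Lin_u\varphi_u)$, so \eqref{eq:BG} yields
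\begin{align*}
 \tfrac{d}{du}\Ex[\xi^N_u(\psi_u)\,\xi^N_u(\varphi_u)]&=\Gamma_u(\psi_u,\varphi_u)+O(\eta),&&0<u<s,\\
 \tfrac{d}{du}\Ex[\xi^N_s(\psi)\,\xi^N_u(\varphi_u)]&=O(\eta),&&s<u<t.
\end{align*}
The covariance of $\xi^N_0$ is exactly $C_0$. Integrating, we see that the covariance of $\xi^N$ converges to \eqref{eq:cov}. By \eqref{eq:cum}, cumulants of order at least three tend to zero. The method of moments and the Cram\'er--Wold device give convergence of the finite dimensional distributions.

It remains to prove tightness. Let $\norm\varphi_{C^1}\le1$ and $X_t:=\xi^N_t(\varphi)$. Apply \eqref{eq:mg} with $\varphi_u=\varphi$, and Lemma~\ref{lem:Y} with $Y=\frac12(X_u-X_s)$. This gives $\frac d{du}\Ex[(X_u-X_s)^2]\le c$ for $u>s$. For $n\ge3$ the right side of \eqref{eq:cum} is at most $c(n)N^{-n/6}$. Expanding moments in cumulants, we obtain, for every $q<\infty$,
\begin{equation}\label{eq:incr}
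 \norm{X_t-X_s}_{L^q}\le c(q)\big(|t-s|^{1/2}+N^{-1/6}\big),\qquad\norm{X_0}_{L^q}\le c(q).
\end{equation}
Put $\nu:=2+ad$, divide $[0,T]$ into $\lceil N^\nu\rceil$ equal intervals, and let $\tilde X$ be the linear interpolation of $X$ on this grid. By \eqref{eq:incr}, $\norm{\tilde X_t-\tilde X_s}_{L^q}\le c(q)|t-s|^{1/(6\nu)}$ for all $s,t$. Kolmogorov's criterion then bounds the $C^{1/(12\nu)}$ norm of $\tilde X$ in $L^2$, uniformly in $N$.

Given $\Num$, the number of collisions in a grid interval is dominated by a Poisson variable of mean $c\,\Num^2N^{-3}$. All its moments are therefore bounded, and its maximum over the intervals has $L^2$ norm at most $cN^{1/4}$. A collision changes $\sum_i\varphi(z_i)$ by at most $4$, and free flight changes it by at most $c\,\Num N^{-\nu}$ in one interval. Hence $\norm{\sup_t|X_t-\tilde X_t|}_{L^2}\le cN^{-1/4}$.

It follows that $X$ is tight with continuous limit points, and that $\Ex[\sup_t\xi^N_t(\varphi)^2]\le c\norm\varphi_{C^1}^2$ for all $\varphi\in C^1$. The Fourier modes $n\in\mathbb Z^d$ with $|n|>n_0$ thus contribute at most $c\sum_{|n|>n_0}|n|^{2-2\gamma}$ to $\Ex[\sup_t\norm{\xi^N_t}^2_{H^{-\gamma}}]$. This tends to zero as $n_0\to\infty$, uniformly in $N$. So $\xi^N$ is tight in $D([0,T];H^{-\gamma})$ with continuous limit points, and the theorem follows. \qed

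\subsection{Proof of Corollary~\ref{cor:main}}
Here $p=1/N$ and $\sqrt N\eta\to0$. By \eqref{eq:lln} and the embedding $L^1\subset H^{-\gamma}$, we may replace $\Ex[\mu^N]$ by $f$ in Theorem~\ref{thm:main}. What is left is global boundedness of $f$. This is classical, and we give the short argument based on the functional of Bony \cite{Bon87}.

Suppose that the maximal time of existence $T^*$ is finite. Put $\Pi:=\sum_{v_\alpha\ne v_\beta}f_\alpha f_\beta$, so that $|Q_\alpha(f,f)|\le c\Pi$ by \eqref{eq:K}. Let $\mathsf s$ be the periodic function equal to $\frac12-x$ on $(0,1)$, and set
\[
 \mathcal B(t):=\sum_{\alpha,\beta}(v_\alpha-v_\beta)\iint\mathsf s(x-y)f_\alpha(t,x)f_\beta(t,y)\,dx\,dy.
\]
This depends only on $\sum_\alpha f_\alpha$ and $\sum_\alpha v_\alpha f_\alpha$, which collisions leave unchanged. Since $\mathsf s'=\delta_0-1$,
\[
 \mathcal B'(t)=\sum_{\alpha,\beta}(v_\alpha-v_\beta)^2\Big(\int f_\alpha f_\beta-\int f_\alpha\int f_\beta\Big).
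\]
Conservation of mass bounds $\mathcal B$ and the last product. Hence $\int_0^{T^*}\!\int_\T\Pi<\infty$.

Let $t'<t''<t<T^*$ and $v_\beta\ne v_\alpha$. Express $f_\beta$ by the mild form of \eqref{eq:boltz} from time $t'$, and integrate along a line of velocity $v_\alpha$. A change of variables gives
\[
 \int_{t''}^tf_\beta\big(u,x-(t-u)v_\alpha\big)\,du
 \le(T^*-t'')\norm{f(t')}_\infty+c\int_{t'}^{T^*}\!\!\int_\T\Pi=:\lambda.
\]
Every product in $\Pi$ has a factor whose velocity differs from $v_\alpha$. Therefore
\[
 f_\alpha(t,x)\le\norm{f(t'')}_\infty+c\lambda\sup_{u\in[t'',t]}\norm{f(u)}_\infty.
\]
Choose first $t'$ and then $t''$ so close to $T^*$ that $c\lambda\le\frac12$. Then $f$ is bounded on $[t'',T^*)$, which contradicts the maximality of $T^*$. \qed

\section{Proof of Proposition~\ref{prop:corr}(a)}\label{sec:rough}

We work in one layer $[t_l,t_{l+1}]$ at a time, and write $m:=m_l$. Note that $m\ge(\log N)^5$, and that $m$ is bounded by a fixed power of $\log N$. The first lemma gives a crude bound, using only the gain terms.

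\begin{lem}\label{lem:crude}
Suppose that $\norm{\rho^{(k)}(t_l)}\le M^k$ for $k\le m^3$. Then, throughout the layer,
\[
 \norm{\rho^{(k)}}\le2(2M)^k\quad(1\le k\le m),\qquad
 \norm{\sigma^{(k)}}\le8^{-m}(2M)^k\quad(0\le k\le m).
\]
\end{lem}

\begin{proof}
Write $\rho^{(k)}=\sum_{r\ge0}\rho^{(k,r)}$, where $\rho^{(k,r)}$ counts the tuples whose ancestor sets have a union of exactly $k+r$ elements. Set $\rho^{(k,-1)}:=0$.

Consider the last collision in $(t_l,t]$ that involves a given tuple. If there is none, then $r=0$. If it takes place within the tuple, it does not change the union. If it involves an outside particle, the union after the collision equals the union for the enlarged $(k+1)$-tuple before it. Dropping the requirement that no later collision occurs, we get
\begin{align*}
 \rho^{(k,r)}(t)\le{}&\ind_{\{r=0\}}\opU(t,t_l)\rho^{(k)}(t_l)\\
 &+\int_{t_l}^t\opU(t,u)\Big(\frac1N\sum_{\{i,j\}}\opJ^+_{ij}\rho^{(k,r)}(u)+\sum_i\opC^+_i\rho^{(k+1,r-1)}(u)\Big)du.
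\end{align*}
For $k+r\le m^3$, let $y_{k,r}(t):=\sup_{u\in(t_l,t]}\norm{\rho^{(k,r)}(u)}$. These quantities are finite, by induction on $r$. Indeed, for fixed $N$ and $k$, the operator $\sum\opJ^+_{ij}$ is positive and bounded both on $L^1$ and for $\norm\cdot$. Iterating the inequality in that term gives a series that converges in $\norm\cdot$ and a remainder that vanishes in $L^1$.

Apply Lemma~\ref{lem:op} with $b=0$. Since $c_0k^2p\le\frac12$, the $\opJ^+$ term can be absorbed, and
\[
 y_{k,0}\le2M^k,\qquad y_{k,r}(t)\le2c_0k\int_{t_l}^ty_{k+1,r-1}(u)\,du\quad(r\ge1).
\]
Together with \eqref{eq:delta}, this gives
\begin{equation}\label{eq:ykr}
 y_{k,r}\le2M^{k+r}\binom{k+r-1}{r}(2c_0\delta)^r\le(2M)^k(4c_0M\delta)^r\le(2M)^k4^{-r}.
\end{equation}
Before time $\tau$ every tuple has $k+r\le4mk$, which is at most $m^3$ when $k\le m+2$. For such $k$ we may therefore use \eqref{eq:ykr} for all $r$. Summation gives the bound on $\rho^{(k)}$.

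The collision at time $\tau$ involves two particles whose ancestor sets have a union of more than $4m$ elements. Given a $k$-tuple with $k\le m$, adjoin those of the two particles that it does not contain. The enlarged tuple has $k'\le k+2$ members, and $r>4m-k'\ge2m$ just before the collision. There are at most $cm^2$ choices for the place of the colliding pair in it, and the collision rate is at most $cN^{-1}\e^{-d}$. Each adjoined particle is integrated out and contributes a factor $N$ through the normalization. So \eqref{eq:ykr} gives
\[
 \norm{\sigma^{(k)}}\le c\,m^2N\e^{-d}(2M)^{k+2}\,16^{-m}\le8^{-m}(2M)^k.\qedhere
\]
\end{proof}

Lemma~\ref{lem:crude} cannot be iterated directly, because $M$ doubles. The next lemma shows that the correlations in fact stay close to products of $F$. The crude bound enters only at the top order $k=m$ and through the loss terms.

\begin{lem}\label{lem:step}
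Let $\eta^{2/5}\le\vartheta\le1$, and suppose that $\norm{e^{(k)}(t_l)}\le\vartheta^k$ for $k\le m_l^3$. Then the hypothesis of Lemma~\ref{lem:crude} holds, and
\[
 \norm{e^{(k)}(t)}\le(8\vartheta)^k\qquad\text{for }k\le m_{l+1}^3,\quad t\in[t_l,t_{l+1}].
\]
\end{lem}

\begin{proof}
Inverting \eqref{eq:eg} gives $\rho_S=\sum_{A\subset S}e_A\prod_{i\in S\setminus A}F_i$. Since $\norm F+\vartheta\le M$, Lemma~\ref{lem:crude} applies. Put $y_k(t):=\sup_{u\in[t_l,t]}\norm{e^{(k)}(u)}$, with $y_0=1$ and $y_{-1}:=0$. By that lemma and \eqref{eq:eg},
\begin{equation}\label{eq:top}
 y_k\le2(3M)^k\le(6M)^k,\qquad1\le k\le m.
\end{equation}

To find the equation for $e_S$, regard $\rho_A$ as the value of a linear functional on the monomial $\prod_{i\in A}X_i$. Then $e_S$ is its value on $\prod_{i\in S}(X_i-F_i)$. The first sum in \eqref{eq:bbgky} replaces a factor $X_i$ by $\opC_i(X_iX_*)$, and the second replaces $X_iX_j$ by $N^{-1}\opJ_{ij}(X_iX_j)$. Expanding these products about $F$ and using \eqref{eq:F}, we obtain
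\begin{align*}
 \opD e_S={}&\sum_{i\in S}\opC_i\big(e_{S\cup*}+F_*\,e_S+F_i\,e_{(S\setminus i)\cup*}\big)+\sum_{i\in S}R_i\,e_{S\setminus i}\\
 &+\frac1N\sum_{\{i,j\}\subset S}\opJ_{ij}\big(e_S+F_i\,e_{S\setminus i}+F_j\,e_{S\setminus j}+F_iF_j\,e_{S\setminus\{i,j\}}\big)
 -\sum_{\emptyset\ne A\subset S}\sigma_A\prod_{i\in S\setminus A}(-F_i).
\end{align*}
Lemma~\ref{lem:op} with $b=0$ and Lemma~\ref{lem:crude} now give, for $1\le k<m$,
\begin{equation}\label{eq:yk}
 y_k(t)\le\vartheta^k+8^{-m}(3M)^k+2c_0Mk\int_{t_l}^t(y_{k+1}+y_k)\,du+c\,m^2\eta\,(y_k+y_{k-1}+y_{k-2})(t).
\end{equation}

We compare $y_k$ with
\[
 \bar y_k(t):=\vartheta^k\,2^{k(t-t_l)/\delta}+4^{-m}(24M)^k\,2^{m(t-t_l)/\delta}.
\]
Let $\Lambda$ be the supremum of $y_k(t)/\bar y_k(t)$ over $0\le k\le m$ and $t\in[t_l,t_{l+1}]$. By \eqref{eq:top}, $\Lambda$ is finite, and the ratio is at most one for $k=0$ and $k=m$. For $1\le k<m$ we have
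\[
 \bar y_{k+1}\le24M\,\bar y_k,\qquad
 \bar y_{k-1}\le\vartheta^{-1}\bar y_k,\qquad
 k\int_{t_l}^t\bar y_k\,du\le\frac\delta{\log2}\,\bar y_k(t).
\]
The first two terms on the right of \eqref{eq:yk} add up to at most $\bar y_k$. The integral term is at most $50c_0M^2\delta(\log2)^{-1}\Lambda\bar y_k\le\frac14\Lambda\bar y_k$, by \eqref{eq:delta}. The last term is at most $3cm^2\eta^{1/5}\Lambda\bar y_k\le\frac14\Lambda\bar y_k$. Hence $\Lambda\le1+\frac12\Lambda$, that is, $\Lambda\le2$.

For $1\le k\le m_{l+1}^3=m^{3/5}$ we have $k\log(24M/\vartheta)\le cm^{3/5}\log N\le cm^{4/5}$, so $2^{-m}(24M)^k\le\vartheta^k$. Therefore $y_k\le2\big((2\vartheta)^k+\vartheta^k\big)\le(8\vartheta)^k$.
\end{proof}

We finish by induction over the layers. For Poisson initial data, $e^{(k)}(0)=0$ for all $k\ge1$. For $\Num=N$, we have $e^{(k)}(0)=a_kF(0)^{\otimes k}$, where
\[
 \sum_{k\ge0}a_k\frac{\lambda^k}{k!}=\Big(1+\frac\lambda N\Big)^N\exp(-\lambda).
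\]
For complex $\lambda$ the right side has modulus at most $\exp(|\lambda|^2/(2N))$. Cauchy's estimate on $|\lambda|=\sqrt N$ gives $|a_k|\le2\,k!\,N^{-k/2}$. As $\eta\ge1/N$, in both cases $\norm{e^{(k)}(0)}\le\eta^{2k/5}$ for $k\le m_0^3$.

Apply Lemma~\ref{lem:step} for $l=0,\ldots,L-1$ with $\vartheta=8^l\eta^{2/5}$. Since $L$ is fixed, $8^L\eta^{2/5}\le\theta$ for large $N$. Thus $\norm{e^{(k)}}\le\theta^k$ on $[0,T]$ for $k\le\lceil\log N\rceil^3$. Lemma~\ref{lem:crude} applies in every layer and gives $\norm{\sigma^{(k)}}=\negl$ for each fixed $k\ge0$. In particular, $\mathbf P[\tau\le T]=\int_0^T\sigma^{(0)}dt=\negl$. \qed

\section{Proof of Proposition~\ref{prop:corr}(b)}\label{sec:fine}

The exponential generating functionals of $(\rho^{(k)})$ and $(e^{(k)})$ differ by the factor $\exp(\int\phi F)$, so their logarithms differ only in the linear term. Consequently
\[
 g_S=\sum_\pi(-1)^{|\pi|-1}(|\pi|-1)!\prod_{A\in\pi}e_A,\qquad|S|\ge2,
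\]
and part (a) gives
\begin{equation}\label{eq:grough}
 \norm{g^{(1)}}\le M,\qquad\norm{g^{(k)}}\le c(k)\theta^k\quad(k\ge2).
\end{equation}

We improve \eqref{eq:grough} using the hierarchy
\begin{equation}\label{eq:g}
 \opD g_S=\sum_{i\in S}\opC_i\Big(g_{S\cup*}+\sum_{\substack{A\sqcup B=S\cup*\\ i\in A,\ *\in B}}g_Ag_B\Big)
 +\frac1N\sum_{\{i,j\}\subset S}\opJ_{ij}\Big(g_S+\sum_{\substack{A\sqcup B=S\\ i\in A,\ j\in B}}g_Ag_B\Big)+\Sigma_S,
\end{equation}
in which $\norm{\Sigma_S}=\negl$. To verify it, take \eqref{eq:g} as the definition of $\Sigma_S$ and apply the Leibniz rule to $\rho_S=\sum_\pi\prod_{A\in\pi}g_A$. The $\opC$ and $\opJ$ terms reproduce those of \eqref{eq:bbgky}, with the partitions sorted according to whether the two colliding indices share a block. What remains is $\sum_{\emptyset\ne A\subset S}\Sigma_A\,\rho_{S\setminus A}=-\sigma_S$. The bound on $\Sigma_S$ follows from part (a) by induction on $|S|$.

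Put $\omega_{k,b}:=p^{k-1-b}N^{-b}$.

\begin{lem}\label{lem:boot}
For all integers $r\ge0$, $k\ge1$ and $0\le b<k$,
\begin{equation}\label{eq:boot}
 \sup_{t\le T}\norm{g^{(k)}(t)}_b\le c(k,r)\big(\omega_{k,b}+\theta^{k+r}\big).
\end{equation}
\end{lem}

\begin{proof}
The cases $k=1$ and $r=0$ follow from \eqref{eq:grough}. Assume \eqref{eq:boot} for some $r$ and all $k,b$. We fix $k\ge2$ and prove it for $r+1$, allowing $c$ to depend on $k$ and $r$.

Since $N^{-1}\le p\le\theta^3$, we have $\omega_{k',b'}\le\theta^{k'-1}$ for all $k'\ge1$, and $\omega_{k',b'}\le\theta^{k'}$ for $k'\ge2$. The induction hypothesis therefore gives
\begin{equation}\label{eq:gg}
 \norm{g^{(k')}}_{b'}\norm{g^{(k'')}}_{b''}\le c\,\omega_{k'+k''-1,\,b'+b''}+c
 \begin{cases}
  \theta^{k'+k''+r},&k',k''\ge2,\\
  \theta^{k'+k''+r-1},&\text{otherwise.}
 \end{cases}
\end{equation}
Write \eqref{eq:g} in integrated form with $|S|=k$. We estimate each contribution in $\norm\cdot_b$ by Lemma~\ref{lem:op}, using \eqref{eq:prod} for the products.
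\begin{enumerate}
\item The initial value is $\chi(-1)^{k-1}(k-1)!\,N^{1-k}F(0)^{\otimes k}$, as one sees by expanding $\log(1+\lambda/N)^N$. Together with $\Sigma_S$, it contributes at most $cN^{1-k}\le c\,\omega_{k,b}$.
\item The terms $\opC_ig_{S\cup*}$ contribute at most $c(\omega_{k+1,b}+\theta^{k+1+r})$, and $\omega_{k+1,b}\le\omega_{k,b}$.
\item The terms $\opC_i(g_Ag_B)$ with $|A|,|B|\ge2$ have $|A|+|B|=k+1$. By \eqref{eq:gg}, they contribute at most $c(\omega_{k,b}+\theta^{k+1+r})$.
\item In the $\opJ$ terms, both $\norm{g_S}_n$ and the quantity \eqref{eq:prod} for $g_Ag_B$ are at most $c(\omega_{k-1,n}+\theta^{k+r-1})$. We have $p\,\omega_{k-1,b}=N^{-1}\omega_{k-1,b-1}=\omega_{k,b}$. By \eqref{eq:Jbd}, these terms contribute at most $c(\omega_{k,b}+\theta^{k+r+2})$.
\item The terms $\opC_i(g_Ag_B)$ with $|A|=1$ or $|B|=1$ contribute at most $c\int_0^t\norm{g^{(k)}(u)}_b\,du$.
\end{enumerate}
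Adding these bounds, we arrive at
\[
 \norm{g^{(k)}(t)}_b\le c\big(\omega_{k,b}+\theta^{k+r+1}\big)+c\int_0^t\norm{g^{(k)}(u)}_b\,du.
\]
Gronwall's inequality completes the induction.
\end{proof}

Given $k$, choose $r$ independent of $N$ such that $\theta^r\le N^{-k}\le\omega_{k,b}$. Lemma~\ref{lem:boot} then gives the first bound in (b). For the second, subtract \eqref{eq:F} from \eqref{eq:g} with $S=\{1\}$:
\begin{equation}\label{eq:bias}
 \opD(g_1-F_1)=\opC_1\big((g_1-F_1)g_*+F_1(g_*-F_*)\big)+\opC_1g_{1*}+R_1+\Sigma_1.
\end{equation}
The initial value is zero, and the last three terms have norm at most $c(p+\e)$. Gronwall's inequality gives $\norm{g^{(1)}-F}\le c\eta$. \qed

\section{Proof of Proposition~\ref{prop:sharp}}

We take $T=\frac14$ and use no marks. The solution $F=f$ is constant in space, hence bounded, and $R=0$. By \eqref{eq:bias} and Gronwall's inequality,
\begin{equation}\label{eq:biast}
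 \norm{g^{(1)}(t)-f(t)}\le cpt+\negl,\qquad\norm{g^{(1)}(t)-f^0}\le ct+\negl.
\end{equation}
Consider \eqref{eq:g} for $S=\{1,2\}$. The initial value is $O(1/N)$, which is $o(p)$ because $d\ge2$. By Proposition~\ref{prop:corr}(b), the $\opC$ terms contribute $O(pt)$ and the term $\opJ_{12}g_{12}$ contributes $O(p^2)$. Using \eqref{eq:biast} in the remaining term, we find that, in the norm $\norm\cdot$,
\[
 g_{12}(t)=\frac1N\int_0^t\opU(t,u)\opJ_{12}(f^0\otimes f^0)\,du+O(pt)+o(p).
\]
At the labels $(\alpha,-\alpha)$, the function $\opJ_{12}(f^0\otimes f^0)$ equals $\frac14(-1)^{|\alpha|}V_\e(x_1-x_2)$. For $\e\le t\le\frac14$ it follows that
\[
 \int V_\e(x_1-x_2)\,g^{(2)}(t;x_1,\alpha,x_2,-\alpha)\,dx_2=\tfrac14(-1)^{|\alpha|}\lambda_{|\alpha|}\,p+O(pt)+o(p),
\]
where $\lambda_j:=\int_0^\infty(V*V)(2u\mathbf e_j)\,du$. The function $V*V$ is continuous, nonnegative, and positive at the origin, so $\lambda_1,\lambda_2>0$.

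By \eqref{eq:broadwell}, the source $\opC_1g_{1*}$ in \eqref{eq:bias} thus equals $-\frac14(\lambda_1+\lambda_2)p+O(pt)+o(p)$ at the label $2$. By \eqref{eq:biast}, the other terms on the right of \eqref{eq:bias} are $O(pt)+o(p)$. Times below $\e$ contribute $O(p\e)$ to the time integral. We conclude that
\[
 \Ex[\mu^N_t(\varphi)]-\int_Zf(t)\varphi=-\tfrac14(\lambda_1+\lambda_2)\,pt+O(pt^2)+o(p),
\]
which proves the proposition for all sufficiently small $t>0$. \qed

\end{document}
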